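\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Proof of a density-driven singlet-to-polar transition for spin-1 lattice bosons in two dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional gas of spin-1 bosons with attraction in the singlet channel has been predicted to recover spin-rotation symmetry upon dilution. The prediction rests on a four-body calculation and on an interpolation between two limits. Here we give proofs for the square lattice, in the regime where the attraction $U$ is large compared with the hopping $t$. For sufficient spin-2 repulsion, no cluster of any size has a lower energy per atom than a singlet pair, and the pairs do not form a self-bound liquid. The ground state has a volume-independent spin gap and resists a finite magnetic field at all densities up to order $U/t$. Both results hold for the ordinary spin-1 Bose-Hubbard model, and also with a particle-hole symmetric cutoff on the occupation numbers. With a large cutoff we prove polar condensation at high density. This establishes the transition and, for comparable couplings, bounds the critical density from both sides by multiples of $U/t$.
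\end{abstract}

\maketitle

Spinor Bose gases allow one to ask whether a quantum fluid can keep its spin symmetry down to zero temperature \cite{Review}. The simplest setting is a gas of spin-1 atoms with contact interactions. In two dimensions such interactions need a short-distance cutoff, for which we take a periodic square lattice of $V=L^2$ sites, with even $L\geq4$. The Hamiltonian reads
\begin{equation}
H=-t\sum_{\langle xy\rangle}\sum_{\alpha=1}^3\left(b^\dagger_{x\alpha}b_{y\alpha}+b^\dagger_{y\alpha}b_{x\alpha}\right)+\sum_x h_x,\qquad
h=\frac{c_0}{2}n(n-1)+\frac{c_2}{2}\left({\bf S}^2-2n\right),
\label{H}
\end{equation}
where $t>0$, the index $\alpha$ labels Cartesian spin components, and $n$ and ${\bf S}$ are the atom number and the spin of a site. The couplings in the spin-0 and spin-2 channels are $g_0=c_0-2c_2$ and $g_2=c_0+c_2$. Throughout, $c_0>0$ and $g_0=-U<0$. Mean field theory then gives a polar condensate, which breaks spin-rotation symmetry \cite{Ho}. A finite system can still have a singlet ground state \cite{Law,Katsura}, but this does not signal a symmetric phase, because such a state may yield to an arbitrarily weak field as the volume grows \cite{HoYip}.

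A symmetric fluid of singlet pairs was proposed for optical lattices by Demler and Zhou \cite{Demler}. It is supported by calculations of mean field type \cite{Pelka,Li} and has counterparts in one dimension \cite{OneD}. Chudnovskiy and Cheianov \cite{CC} argued that in two dimensions it is reached from the polar condensate by lowering the density. They tested its stability by solving the two-pair problem numerically, and found no four-atom bound state for $\lambda\lesssim1.3$. On the lattice their parameter corresponds to $\lambda=4t(1/U+1/g_2)$. For two-component mixtures, calculations of this kind have since reached six atoms \cite{Guijarro}. A few-body calculation cannot exclude the binding of larger clusters, however, and it does not show that the spin gap survives at nonzero density. We know of no proof of either property, or of the transition.

In this paper we prove all three at strong coupling. The closest rigorous precedent is the work of Aizenman, Lieb, Seiringer, Solovej and Yngvason \cite{ALSSY} on spinless hard-core bosons in a staggered potential. We follow their strategy of bounding winding paths in one phase and using reflection positivity \cite{DLS,KLS} in the other. Their transition occurs at fixed density and leads to an insulator. Here the density is the tuning parameter, and the spin gap has to be found without assuming a gap for density excitations. Peierls arguments for gapless systems were developed in another setting in Ref.~\cite{Yin}.

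We begin by specifying the cutoff on the occupation numbers, which is needed only for the polar phase. Let ${\cal F}_j$ be the space of $j$ spin-1 bosons on one site, with canonical annihilation operators $a_\alpha$. For an even integer $k\geq4$, we let the states with $n$ atoms, $0\leq n\leq2k$, form a copy of ${\cal F}_{\bar n}$, and we let $b_\alpha$ lower $n$ by one according to
\begin{equation}
\bar n=\min(n,2k-n),\qquad
b_\alpha=\begin{cases}a_\alpha,& n\leq k,\\ a^\dagger_\alpha,& n>k.\end{cases}
\label{fold}
\end{equation}
The spin ${\bf S}$ is that of ${\cal F}_{\bar n}$. This folding preserves the atom number and the spin symmetry, and it changes no matrix element between states with at most $k$ atoms per site. The case $k=\infty$ is the ordinary Bose-Hubbard model. Below, $c$ and $C$ denote positive absolute constants.

Our first result concerns collapse. Let $E_N$ be the lowest energy of $N$ atoms and $\rho=N/V$. Suppose that $c_0\geq U$, which means $g_2\geq2|g_0|$, and that $t\leq10^{-4}U$. Then for every $L$ and every $k\leq\infty$,
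\begin{equation}
E_N\geq\frac N2E_2\quad\mbox{for all }N,\qquad
E_N\geq\frac N2E_2+c\,\frac{t^2}{U}N\min(\rho^2,1)\quad\mbox{for }N\geq12.
\label{R1}
\end{equation}
The first inequality says that no cluster has a lower energy per atom than a pair. The second excludes a self-bound liquid: it forces the density to vanish continuously as the chemical potential $\mu$ decreases to $E_2/2$. The proof rests on an exact representation of $H-NE_2/2$ as a sum of positive terms and one atom-pair exchange term. The positive terms dominate for any number of atoms.

Next we turn to the spin gap. It is convenient to write $\mu=-U/2+c_0(\nu-1)$. Let $\Omega$ be the lowest eigenvalue of $H-\mu N$, and $\Omega_S$ the lowest one with total spin $S$. Suppose that $0\leq\nu\leq k$ and that, for some $\theta>3$,
\begin{equation}
t(\nu+2)\leq\frac{e^{-2\theta}}{32\,\theta}\min(U,c_0).
\label{cond}
\end{equation}
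Then for every $L$, every $k\leq\infty$ and every $S$,
\begin{equation}
\Omega_S\geq\Omega+\Delta S,\qquad \Delta=\frac U2\left(1-\frac3\theta\right).
\label{R2}
\end{equation}
Thus every ground state is a singlet, and it remains a ground state in any field with Zeeman energy below $\Delta$. The atomic momentum distribution is bounded uniformly in $L$, so there is no atomic condensate. As $t\to0$, one can let $\Delta$ approach $U/2$, which is the cost per unit spin of breaking an isolated pair.

The density differs from $\nu$ by at most $\sqrt2$. For small $t$, Eq.~(\ref{cond}) therefore covers the whole range from the dilute pair gas up to a density of order $\min(U,c_0)/t$, whether or not the filling is an integer. The symmetric phase persists even when many pairs share each site. To prove Eq.~(\ref{R2}), we use the fact that total spin $S$ requires $S$ units of spin current to wind around imaginary time. We bound the weight of each winding path by a local energy estimate, which is insensitive to the density excitations.

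Finally we consider high density. Let $k$ be finite, $\nu=k$ and $t\leq c_0$. Denote by $\langle\cdot\rangle$ the equal-weight average over the ground states. Then the density equals $k$, and the condensate number $N_0=V^{-1}\sum_{x,y,\alpha}\langle b^\dagger_{x\alpha}b_{y\alpha}\rangle$ and the local spin obey
\begin{equation}
\liminf_{L\to\infty}\frac{N_0}{kV}\geq1-C\left(\frac{c_2}{tk}\right)^{1/4},\qquad
\langle{\bf S}_x^2\rangle\leq24k.
\label{R3}
\end{equation}
For $k\gg c_2/t$ almost all atoms are condensed, while the spin per atom is below $5/\sqrt k$. The condensate is therefore polar rather than ferromagnetic. Its order parameter is a spin vector, so spin rotations are spontaneously broken \cite{Koma}, and the spin gap is $O(1/V)$. In this state $n$ deviates from $k$ only by $O(\sqrt k)$. The Bose factors $\sqrt n$ and $\sqrt{\bar n}$ then typically differ by a relative amount of order $k^{-1/2}$.

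Now fix $c_0$ and $U$, take $t$ small, and take any even $k\geq Cc_2/t$ with $C$ large. One and the same Hamiltonian then obeys Eq.~(\ref{R2}) at low density and has a polar condensate at density $k$. A quantum phase transition must occur in between. The density $\rho_c$ at which the spin gap first closes in the thermodynamic limit satisfies
\begin{equation}
c\,\frac{\min(U,c_0)}{t}\leq\rho_c\leq k.
\label{rhoc}
\end{equation}
For $c_0$ comparable with $U$ and the smallest admissible $k$, both bounds are of order $U/t$.

These results have definite limits. They concern the lattice model, and the constants are far from optimal, so that we neither confirm nor enlarge the numerical range $\lambda\lesssim1.3$ of Ref.~\cite{CC}. We do not prove long-range order of the pairs, determine the order of the transition, or exclude intermediate phases. Equations (\ref{R1}) and (\ref{R2}) need no occupation cutoff, but Eq.~(\ref{R3}) does. It would be interesting to see whether the cutoff can be removed by the methods recently reported for N\'eel order in the Hubbard model \cite{Neel}.

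\newpage
\section{Supplementary material}

Here we prove Eqs.~(\ref{R1}), (\ref{R2}) and (\ref{R3}). Since $c_2=(c_0+U)/2$, the on-site energy can be written as
\begin{equation}
h=\frac{c_0}{2}n(n-2)+\frac{c_2}{2}S(S+1)-\frac U2n.
\label{hsite}
\end{equation}
Every even level $n$ contains a singlet, and every odd level has $S\geq1$. The operator $b^\dagger b=\sum_\alpha b^\dagger_\alpha b_\alpha$ equals $n$ for $n\leq k$, and $\bar n+3\leq n+1$ for $n>k$.

\subsection{Exact representation of the energy above the pair threshold}

In this and the next two sections, $c_0\geq U$ and $\zeta=t/U\leq10^{-4}$. Let $T$ be the adjacency matrix of the lattice and $M=\varepsilon-tT$. We fix $\varepsilon>4t$ by the condition $(M^{-1})_{xx}=2/U$. The solution is unique, because $(M^{-1})_{xx}$ decreases from $\infty$ to $0$. From $1/\varepsilon\leq(M^{-1})_{xx}\leq1/(\varepsilon-4t)$ we get $U/2\leq\varepsilon\leq U/2+4t$. Define
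\begin{equation}
\varphi(x-y)=\frac U2(M^{-1})_{xy}=\frac{U}{2\varepsilon}\sum_{j\geq0}\left(\frac t\varepsilon\right)^j(T^j)_{xy}.
\end{equation}
Then $\varphi(0)=1$ and $(-2tT-U\delta_{r,0})\varphi=-2\varepsilon\varphi$, so $\varphi$ describes a singlet pair of energy $-2\varepsilon$. With $|r|$ the lattice distance and $e$ a unit vector, the series gives
\begin{equation}
\varphi(e)\geq\frac{2\zeta}{(1+8\zeta)^2}\geq1.99\,\zeta,\qquad
\sum_{r\neq0}|r|^2\varphi(r)\leq\sum_{j\geq1}j^2(8\zeta)^j\leq8.1\,\zeta.
\label{phib}
\end{equation}

On one site let $|0\rangle$, $|\alpha\rangle$ and $|d\rangle$ be the vacuum, a single atom and the singlet pair. Let $Q$ project on all remaining states. We split
\begin{equation}
b_\alpha=s_\alpha+p_\alpha+b_\alpha Q,\qquad
s_\alpha=|0\rangle\langle\alpha|,\qquad d=|0\rangle\langle d|,\qquad p_\alpha=\sqrt{2/3}\,s^\dagger_\alpha d,
\end{equation}
and introduce
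\begin{equation}
A_{x\alpha}=b_{x\alpha}-\sum_y\varphi(x-y)\,p_{y\alpha}.
\end{equation}
With sums over sites and components understood,
\begin{equation}
H+\varepsilon N=b^\dagger Mb+\sum_xv_x,\qquad v=h+\varepsilon(n-b^\dagger b).
\end{equation}
We expand $A^\dagger MA$ using $M\varphi=(U/2)\delta_{r,0}$ and the on-site relations $b^\dagger p=p^\dagger p=2d^\dagger d$. This gives
\begin{equation}
A^\dagger MA=b^\dagger Mb-U\sum_xd_x^\dagger d_x+W,\qquad
W=\frac U2\sum_{x\neq y}\varphi(x-y)\sum_\alpha p^\dagger_{x\alpha}p_{y\alpha}.
\end{equation}
Since $v$ vanishes on $|0\rangle$ and $|\alpha\rangle$ and equals $-U$ on $|d\rangle$, we arrive at the identity
\begin{equation}
H+\varepsilon N=A^\dagger MA+\sum_xv_xQ_x-W.
\label{identity}
\end{equation}

On the range of $Q$ we have $v\geq(U/3)\max(n,b^\dagger b)$. Indeed, $h=g_2\geq2U$ for $n=S=2$, $h\geq U$ for $n=3$, and $h\geq Un(n-3)/2$ for $n\geq4$. Moreover, $v=h$ for $n\leq k$, while $v\geq h-U$ for $n>k\geq4$. The first two terms on the right of Eq.~(\ref{identity}) are therefore nonnegative. We denote their expectation value in a normalized $N$-atom state $\Psi$ by ${\cal P}$.

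\subsection{Estimate of the exchange term}

Consider the vectors
\begin{equation}
u_{x\alpha}=(A_{x\alpha}-b_{x\alpha}Q_x)\Psi=s_{x\alpha}\Psi-\sum_{y\neq x}\varphi(x-y)\,p_{y\alpha}\Psi,
\label{u}
\end{equation}
and put $\|u\|^2=\sum_{x,\alpha}\|u_{x\alpha}\|^2$. As $M\geq\varepsilon-4t\geq U/3$, we have
\begin{equation}
{\cal P}\geq\frac U3\sum_{x,\alpha}\left(\|A_{x\alpha}\Psi\|^2+\|b_{x\alpha}Q_x\Psi\|^2\right)\geq\frac U6\|u\|^2.
\label{Pu}
\end{equation}
Three further quantities measure atom-pair correlations, pair-pair correlations and the kinetic energy of the pairs:
\begin{equation}
\sigma(r)^2=\sum_{z,\alpha}\|s_{z+r,\alpha}d_z\Psi\|^2,\qquad
\delta(r)^2=\sum_z\|d_{z+r}d_z\Psi\|^2,\qquad
\gamma^2=\max_e\sum_z\|(d_{z+e}-d_z)\Psi\|^2.
\end{equation}
Note that $\sigma(0)=\delta(0)=0$. Because $d_z^2=0$, we have $d_{z+r}d_z=d_z(d_{z+r}-d_z)$. Telescoping along a shortest path then yields
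\begin{equation}
\delta(r)\leq|r|\gamma.
\label{delta}
\end{equation}
For $x\neq y$, the expectation value of $p^\dagger_{x\alpha}p_{y\alpha}$ is $\frac23\langle s_{y\alpha}d_x\Psi|s_{x\alpha}d_y\Psi\rangle$. The Schwarz inequality gives
\begin{equation}
|\langle\Psi|W|\Psi\rangle|\leq\frac U3\sum_{r\neq0}\varphi(r)\,\sigma(r)^2.
\label{Wb}
\end{equation}
It remains to bound $\sigma$ by $\|u\|$.

First we apply $d_z$ to Eq.~(\ref{u}) with $x=z+r\neq z$. The term $y=z$ drops out, since $d_zp_{z\alpha}=0$. For the other terms, $\sum_\alpha\|p_{y\alpha}d_z\Psi\|^2=2\|d_yd_z\Psi\|^2$. The triangle inequality, Eqs.~(\ref{phib}) and (\ref{delta}), and $|r-r'|\leq2|r||r'|$ lead to
\begin{equation}
\sigma(r)\leq\|u\|+\sqrt2\sum_{r'\neq0}\varphi(r')\,\delta(r-r')\leq\|u\|+23\,\zeta\gamma|r|.
\label{sig1}
\end{equation}

Second, for $y=x+e$ we compute
\begin{equation}
\sum_\alpha s_{y\alpha}u_{x\alpha}=\sum_\alpha s_{y\alpha}s_{x\alpha}\Psi-\sqrt6\,\varphi(e)\,d_y\Psi
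-\sqrt{\tfrac23}\sum_{z\neq x,y}\varphi(x-z)\sum_\alpha s^\dagger_{z\alpha}s_{y\alpha}d_z\Psi.
\end{equation}
We subtract the same relation with $x$ and $y$ interchanged, which cancels the first term on the right. We then take the norm, summing squares over $x$. Each left-hand side contributes at most $\sqrt3\|u\|$. In the last term the three components $\alpha$ are orthogonal. For the maximizing direction $e$ we obtain
\begin{equation}
\sqrt6\,\varphi(e)\,\gamma\leq2\sqrt3\,\|u\|+\sqrt{\tfrac23}\sum_{r\neq0}\varphi(r)\left[\sigma(r+e)+\sigma(r-e)\right].
\end{equation}
By Eqs.~(\ref{phib}) and (\ref{sig1}), this implies $4.87\,\zeta\gamma\leq2\sqrt3\|u\|+13.3\,\zeta\,(\|u\|+46\,\zeta\gamma)$. Hence
\begin{equation}
\zeta\gamma\leq0.73\,\|u\|,\qquad \sigma(r)\leq18\,|r|\,\|u\|.
\label{closed}
\end{equation}
Equations (\ref{Wb}), (\ref{phib}) and (\ref{Pu}) now give $|\langle\Psi|W|\Psi\rangle|\leq875\,\zeta U\|u\|^2\leq0.53\,{\cal P}$. Consequently,
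\begin{equation}
\langle\Psi|H+\varepsilon N|\Psi\rangle\geq\frac{\cal P}{3},\qquad {\cal P}\geq\frac{t^2}{4U}\gamma^2,
\label{final1}
\end{equation}
where the second bound follows from Eqs.~(\ref{Pu}) and (\ref{closed}). In particular $E_2=-2\varepsilon$, and the first inequality in Eq.~(\ref{R1}) is proved.

\subsection{Absence of a self-bound liquid}

Let $N\geq12$ and $\rho_d=V^{-1}\sum_x\|d_x\Psi\|^2\leq1$. We count the atoms on singly occupied sites with the help of Eq.~(\ref{u}), those in singlet pairs by $\rho_d$, and the rest by the bound on $v$. The result is
\begin{equation}
N\leq2\|u\|^2+3\rho_dV+\sum_x\langle\Psi|n_xQ_x|\Psi\rangle\leq3\rho_dV+15\,{\cal P}/U.
\end{equation}
If $\rho_d<\rho/6$, then ${\cal P}\geq UN/30$, which is stronger than needed.

Otherwise $\rho_dV\geq2$. Choose $R=\lceil\sqrt{2/\rho_d}\,\rceil\leq L$, and let $N_B=\sum_{x\in B}d^\dagger_xd_x$ for an $R\times R$ square $B$. Summing over all $V$ translates of $B$, we find from Jensen's inequality and Eq.~(\ref{delta})
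\begin{equation}
\tfrac12VR^4\rho_d^2\leq VR^2\rho_d(R^2\rho_d-1)\leq\sum_B\langle\Psi|N_B(N_B-1)|\Psi\rangle\leq4R^6\gamma^2.
\end{equation}
Since $R^2\leq8/\rho_d$, it follows that $\gamma^2\geq V\rho_d^3/64\geq cN\rho^2$. Together with Eq.~(\ref{final1}), this proves the second inequality in Eq.~(\ref{R1}).

\subsection{Local energy bound}

From now on $c_0>0$ is arbitrary. Up to a constant, $H-\mu N$ equals the operator $K$ obtained from Eq.~(\ref{H}) by replacing $h$ with
\begin{equation}
w=\frac{c_0}{2}(n-\nu)^2+\frac{c_2}{2}S(S+1)-w_0.
\end{equation}
Here $w_0\leq c_0/2$ is the minimum of the first term over even $n$. We use the symbols $\Omega$ and $\Omega_S$ for the eigenvalues of $K$. There is an on-site singlet $|\chi\rangle$ of definite $n$ with $w=0$, and
\begin{equation}
w\geq\frac U2|S^z|+\frac{c_0}{2}\max\left\{(n-\nu)^2-1,\,0\right\}.
\label{wb}
\end{equation}
This follows from $c_2S(S+1)/2\geq(c_0+U)S/2$. For odd $n$ one also uses $S\geq1$ to cancel $w_0$.

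Assume Eq.~(\ref{cond}), and put $\tau=2\theta/U$ and $\Gamma=e^{2\theta}$. We write the hopping in terms of the components with spin projection $m=0,\pm1$, and call a hop with $m=\pm1$ a spin hop. For a set $Y$ of sites we define $K_Y$ by two changes in $K$. We subtract $(U/2)\sum_{x\in Y}|S^z_x|$, and we multiply the amplitude of each spin hop by $e^\theta$ for every end of its bond that lies in $Y$. We claim that
\begin{equation}
K_Y\geq\Omega-|Y|/\tau.
\label{local}
\end{equation}

The on-site terms of $K_Y$ are nonnegative by Eq.~(\ref{wb}). The hopping on a bond is bounded in absolute value by $\Gamma t(n_x+n_y+2)$. Thus, even for $k=\infty$, the operator $K_Y$ has discrete spectrum and $e^{-\tau K_Y}$ has finite trace. Let $\Phi$ be a ground state of $K_Y$, and let $n_*=1+\max_x\langle\Phi|n_x|\Phi\rangle$. The four bonds at any site contribute at most $8\Gamma tn_*$ to the energy in absolute value.

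Now trace out the site $x$ and put it in the state $|\chi\rangle$. This removes the energy of that site and of its four bonds, and changes nothing else. As the total energy cannot decrease, Eq.~(\ref{wb}) gives
\begin{equation}
\langle\Phi|(n_x-\nu)^2|\Phi\rangle\leq1+16\,\Gamma tn_*/c_0.
\label{occ}
\end{equation}
By Eq.~(\ref{cond}), $16\Gamma t\leq c_0$. At the site of largest occupation we therefore have $(n_*-1-\nu)^2\leq1+n_*$, which implies $n_*\leq2\nu+4$.

Finally, put all sites of $Y$ in the state $|\chi\rangle$. In the resulting state $K$ and $K_Y$ have the same expectation value. Hence
\begin{equation}
\Omega\leq\langle\Phi|K_Y|\Phi\rangle+16\,\Gamma t(\nu+2)|Y|.
\end{equation}
Equation (\ref{cond}) bounds the last term by $|Y|/\tau$, which proves Eq.~(\ref{local}). For empty $Y$, Eqs.~(\ref{occ}) and (\ref{cond}) also give $\langle\Phi|(n_x-\nu)^2|\Phi\rangle\leq2$, as stated in the main text.

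\subsection{Spin currents in imaginary time}

We label the states of a site by $n$ and by the occupations of the three components $m$ in ${\cal F}_{\bar n}$. Take $a_\pm=(a_1\mp ia_2)/\sqrt2$ and $a_0=a_3$. Then $b_m$ acts as $a_m$ or as $a^\dagger_{-m}$, and ${\bf S}^2=\bar n(\bar n+1)-P^\dagger P$ with $P=2a_+a_-+a_0^2$. All off-diagonal elements of $K$ are therefore nonpositive, as in Ref.~\cite{Katsura}. Expanding in these elements represents the trace of $e^{-\beta K}$ as a sum over periodic histories with nonnegative weights. In a history, $S^z_x$ changes only at spin hops, and each spin hop moves one unit of spin across a bond.

Let $\beta=J\tau$ with integer $J\geq3$, and restrict the trace to total $S^z=S\geq1$. Divide space-time into cells $\{x\}\times[j\tau,(j+1)\tau)$, which form a periodic cubic lattice. A history defines an integer flow on this lattice. The flow across a time boundary is the value of $S^z_x$ at that time. The flow across a bond is the net spin transferred during the time interval. This flow has no divergence, and it carries $S$ units through every time slice.

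The total outflow from a cell $i$ is at most
\begin{equation}
f_i=\frac1\tau\int_i|S^z_x|\,ds+(\mbox{number of spin hops at }x\mbox{ during the cell}).
\label{fi}
\end{equation}
To see this, pick any time $s$ in the cell. The outflow through the later time boundary is at most the positive part of $S^z_x(s)$ plus the number of units arriving after $s$. The outflow through the earlier boundary is at most the negative part of $S^z_x(s)$ plus the number of units arriving before $s$. The outflow through the bonds is at most the number of departing units. Adding these bounds and averaging over $s$ gives Eq.~(\ref{fi}).

The flow decomposes into directed self-avoiding cycles that follow its direction. Their winding numbers in time add up to $S$. We can therefore select at most $S$ cycles, each of positive winding, whose total length $\ell$ is at least $SJ$. The set ${\cal C}$ of cells they visit obeys $|{\cal C}|\leq\ell$ and $\sum_{i\in{\cal C}}f_i\geq\ell$.

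Fix such a family of cycles. We bound the indicator that it occurs by $\exp(\theta\sum_{i\in{\cal C}}f_i-\theta\ell)$. Inserting the factor $\exp(\theta\sum_{i\in{\cal C}}f_i)$ into the sum over histories replaces $K$ in the $j$th time interval by $K_{Y_j}$, where $Y_j$ is the $j$th layer of ${\cal C}$. By Eq.~(\ref{local}), the weight of all histories containing the family is at most
\begin{equation}
e^{-\theta\ell}\,{\rm Tr}\prod_{j}e^{-\tau K_{Y_j}}\leq Z_*\,e^{-\beta\Omega}\,e^{-(\theta-1)\ell},\qquad
Z_*=\max_Y{\rm Tr}\,e^{-\tau(K_Y-\Omega)}.
\end{equation}
Here one factor is estimated in the trace norm and the others in the operator norm. The constant $Z_*$ does not depend on $\beta$.

A family is specified by the starting cells of its cycles in the layer $j=0$ and by a sequence of $\ell$ steps, since each cycle ends at its first return. There are at most $SV^S6^\ell$ families of length $\ell$. Every multiplet of spin $S$ contains a state with $S^z=S$, so
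\begin{equation}
e^{-\beta\Omega_S}\leq Z_*SV^Se^{-\beta\Omega}\sum_{\ell\geq SJ}\left(6e^{1-\theta}\right)^\ell.
\end{equation}
Letting $J\to\infty$ at fixed volume gives $\Omega_S-\Omega\geq S(\theta-1-\ln6)/\tau$. As $1+\ln6<3$, this proves Eq.~(\ref{R2}).

For the momentum distribution, let $b_q$ be a normalized Fourier component of $b_{x\alpha}$. Acting on a singlet ground state $\Psi$, both $b_q$ and $b_q^\dagger$ produce spin 1. Therefore
\begin{equation}
\Delta\,\langle\Psi|b^\dagger_qb_q|\Psi\rangle\leq\langle\Psi|[b^\dagger_q,[K,b_q]]|\Psi\rangle.
\end{equation}
The double commutator is $1/V$ times a sum of $O(V)$ local terms. These are bounded for finite $k$, and at most quadratic in the boson operators for $k=\infty$. By Eq.~(\ref{occ}), the right-hand side is bounded uniformly in $L$.

\subsection{Infrared bound at the symmetric filling}

Now let $k<\infty$, $\nu=k$ and $t\leq c_0$, and recall that $c_0\leq2c_2$. Since $k$ is even, $w_0=0$, and a product of the states $|\chi\rangle$ shows that $\Omega\leq0$. Because $b^\dagger b\leq k+2$, the hopping energy per site is at least $-4t(k+2)\geq-6tk$. Hence $\langle w\rangle\leq6tk$, and
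\begin{equation}
\langle(n-k)^2\rangle\leq12k,\qquad \langle{\bf S}^2\rangle\leq24k.
\label{fluct}
\end{equation}

Introduce the six operators $\xi_\alpha=(b_\alpha+b^\dagger_\alpha)/\sqrt2$ and $\pi_\alpha=(b_\alpha-b^\dagger_\alpha)/(i\sqrt2)$, each of norm at most $\sqrt{2k}$. The hopping on a bond is $-t\sum_\alpha(\xi_{x\alpha}\xi_{y\alpha}+\pi_{x\alpha}\pi_{y\alpha})$. By the phase and spin symmetries, all six have the same two-point function. We abbreviate $\xi_x=\xi_{x1}$. From $\sum_\alpha(\xi_\alpha^2+\pi_\alpha^2)\geq2\bar n$ and Eq.~(\ref{fluct}) we get
\begin{equation}
\langle\xi_x^2\rangle\geq\tfrac13\left(k-\sqrt{12k}\right).
\label{sumrule}
\end{equation}

The map $n\to2k-n$, acting as the identity on ${\cal F}_{\bar n}$, exchanges $b_\alpha$ and $b_\alpha^\dagger$ and leaves $w$ invariant. Applied to all sites, it is a symmetry of $K$, so the density is $k$. Applied to one sublattice, it turns the hopping into $-t\sum_\alpha[\xi_{x\alpha}\xi_{y\alpha}+(i\pi_{x\alpha})(i\pi_{y\alpha})]$. The matrices $\xi_\alpha$, $i\pi_\alpha$ and $w$ are all real in the Cartesian occupation basis.

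We can now follow Kennedy, Lieb and Shastry \cite{KLS}. For a real function $\eta$ on the lattice, let $\Omega(\eta)$ be the lowest eigenvalue of
\begin{equation}
K(\eta)=K+t\sum_{\langle xy\rangle}\left[\tfrac12(\eta_x-\eta_y)^2-(\eta_x-\eta_y)(\xi_x-\xi_y)\right].
\end{equation}
Up to real on-site terms, this replaces $\xi_x\xi_y$ by $(\xi_x-\eta_x)(\xi_y-\eta_y)$. Cut the torus through bonds into two mirror-image halves. After the sublattice transformation,
\begin{equation}
K(\eta)=K_L\otimes1+1\otimes K_R-\sum_iF_i\otimes G_i
\end{equation}
with real matrices. Write a real ground state in Schmidt form, with coefficients $\kappa_j\geq0$. In the Schmidt bases,
\begin{equation}
\langle F\otimes G\rangle=\sum_{j,l}\kappa_j\kappa_lF_{jl}G_{jl}\leq\frac12\sum_{j,l}\kappa_j\kappa_l\left(F_{jl}^2+G_{jl}^2\right).
\end{equation}
The variational principle gives $2\Omega(\eta)\geq\Omega(\eta^L)+\Omega(\eta^R)$, where $\eta^{L}$ and $\eta^R$ are the mirror-symmetric extensions of the two halves of $\eta$.

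The function $\Omega(\eta)$ has a minimum, because it diverges when the differences $\eta_x-\eta_y$ grow. Among the minimizers, choose one with the largest number of bonds on which $\eta_x=\eta_y$. If it were not constant, a cut through an unequal bond would produce two minimizers, one of them with more such bonds. Thus $\Omega(\eta)\geq\Omega$ for every $\eta$.

Let $\eta_q$ be a real orthonormal eigenbasis of the lattice Laplacian, with eigenvalues $\omega_q=4-2\cos q_1-2\cos q_2$, and put $\xi_q=\sum_x\eta_q(x)\xi_x$. Apply the last inequality to small multiples of $\eta_q$ with $q\neq0$. At first order it shows that $\xi_q$ has no matrix elements between ground states. At second order it gives $\langle\xi_q(K-\Omega)^{-1}\xi_q\rangle\leq1/(2t\omega_q)$. By the Schwarz inequality,
\begin{equation}
\langle\xi_q^2\rangle\leq\frac12\sqrt{\frac{D}{t\omega_q}},\qquad
D=\max_{q'}\langle[\xi_{q'},[K,\xi_{q'}]]\rangle,
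\label{IR}
\end{equation}
where the maximum includes $q'=0$.

\subsection{Double commutator and the condensate fraction}

By Eq.~(\ref{fold}), $[b_\alpha,b^\dagger_{\alpha'}]=\pm\delta_{\alpha\alpha'}$ on every level except $n=k$, where it equals $a^\dagger_\alpha a_{\alpha'}-a^\dagger_{\alpha'}a_\alpha$. The commutator $[b_\alpha,b_{\alpha'}]$ vanishes except on the level $k+1$, where it is the same combination with the opposite sign. Up to a phase, this combination is a component of ${\bf S}$ or zero. Hence the commutator $Z$ of any two of the six operators $\xi_\alpha,\pi_\alpha$ on one site satisfies $Z^\dagger Z\leq C(1+{\bf S}^2)$. By Eq.~(\ref{fluct}), $\langle Z^\dagger Z\rangle\leq Ck$.

Consider a bond term $X_xX_y$, where $X$ is one of the six operators, and put $Z=[X,\xi]$. Its double commutator with $\sum_x\eta_x\xi_x$ is
\begin{equation}
\eta_x^2\,[\xi_x,Z_x]X_y+\eta_y^2\,X_x[\xi_y,Z_y]-2\eta_x\eta_y\,Z_xZ_y.
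\end{equation}
In each product a factor $Z$ can be moved to one end. The Schwarz inequality then bounds the expectation value by $Ck^{3/2}(\eta_x^2+\eta_y^2)$.

The on-site energy is a combination of squares $G^2$, where $G$ is $n-k$ or a component of ${\bf S}$. The operator $X=i[G,\xi]$ is zero or, up to a sign, one of the six operators, and
\begin{equation}
[\xi,[G^2,\xi]]=2X^2+\left\{G,[\xi,[G,\xi]]\right\}.
\end{equation}
By Eq.~(\ref{fluct}), the expectation value of this expression is at most $Ck$. Altogether,
\begin{equation}
D\leq C\left(c_2k+tk^{3/2}\right).
\label{D}
\end{equation}

The particle-hole symmetry gives $N_0=3\langle\xi_{q=0}^2\rangle$. We now combine $\sum_q\langle\xi_q^2\rangle=V\langle\xi_x^2\rangle$ with Eqs.~(\ref{sumrule}) and (\ref{IR}). Since $\omega_q^{-1/2}$ is integrable in two dimensions,
\begin{equation}
\liminf_{L\to\infty}\frac{N_0}{kV}\geq1-\sqrt{\frac{12}{k}}-C\left(\frac{c_2}{tk}+\frac{1}{\sqrt k}\right)^{1/2}.
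\end{equation}
As $1/k\leq2c_2/(tk)$, this proves Eq.~(\ref{R3}) for $c_2\leq tk$. For $c_2>tk$ the bound on $N_0$ is trivial.

It remains to show that the spin gap closes. If some ground state is not a singlet, the gap is zero. Otherwise $\xi_{q=0}$ maps the ground states to states of spin 1, and the variational principle gives
\begin{equation}
\Omega_1-\Omega\leq\frac{D}{2\langle\xi_{q=0}^2\rangle}=\frac{3D}{2N_0}.
\end{equation}
This is $O(1/V)$ whenever the lower bound in Eq.~(\ref{R3}) is positive. Equation (\ref{rhoc}) follows from this fact and from Eq.~(\ref{R2}) with $\theta=6$, because the density is nondecreasing in $\mu$.

\end{document}
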